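\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{proposition}{Proposition}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\ry}{\mathrm{y}}
\newcommand{\rz}{\mathrm{z}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\CRB}{\mathrm{CRB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Near-Field MIMO Radar Cram\'er-Rao Bounds via a Scalar Kernel:
Short Proofs and Scaling Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the Cram\'er-Rao bound (CRB) of Hua, Xu, and Eldar for
locating several targets in three-dimensional (3D) space with a near-field
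multiple-input multiple-output (MIMO) radar. We keep their model in full,
including exact spherical phases and amplitudes, arbitrary waveforms, and
an unknown clutter covariance. First, we obtain the entire Fisher
information matrix (FIM) by applying the product rule to one scalar kernel,
namely the correlation between two echoes. Next, we show that the
single-target bound is determined by the logarithm of this kernel. For a
planar array, each coordinate CRB thereby becomes the reciprocal of a
weighted variance. Finally, the sixth- and eighth-power distance laws
follow from two moments of a uniform distribution, and the large-array
limit follows from the divergence of the harmonic series. All six
propositions of the original analysis are recovered with their exact
constants, by self-contained proofs that use no vectorization, matrix
Jacobian, fourfold sum, or integral estimate.
\end{abstract}

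\section{Introduction}
The large apertures and short wavelengths planned for sixth-generation (6G)
networks place many sensing targets in the near field. There, the curvature
of the wavefront carries range information, so that even a narrowband array
can estimate a position \cite{huang}. The attainable accuracy is usually
measured by the Cram\'er-Rao bound (CRB), which has been studied for
bistatic and extremely large multiple-input multiple-output (MIMO) radars
in \cite{kham,wang}. Hua, Xu, and Eldar \cite{hua} treated multiple targets
in three-dimensional (3D) space, with exact phases and amplitudes, general
waveforms, and unknown clutter. Their main result is the Fisher information
matrix (FIM) of this model \cite[Prop.~2]{hua}. From it they deduced a
single-target formula and its limits for distant targets and large arrays.

Existing derivations of such FIMs start from the Slepian--Bangs formula
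\cite[(B.3.25)]{stoica}, differentiate the matrix-valued echo, and then
multiply the derivatives. This is done block by block in \cite{hua},
following the pattern of the far-field analysis in \cite{li}, and a
similar method is used for moving targets in \cite{wei}. The shortest
variant known to us stacks the derivatives into a Jacobian and evaluates
its Gram matrix through Khatri--Rao product identities, as is customary for
tensor models \cite{liu}.

A second line of work gives the single-target bound a geometric form. A
variance of range derivatives appears in \cite[Prop.~2]{thiran}. Closest to
the present paper are \cite[Lemma~2]{iaco}, which writes the position
information of a wavenumber-domain model as a weighted covariance, and
\cite[Lemma~1]{soltani}, which separates array geometry from waveform terms
in a two-dimensional, phase-only model. Both assume white Gaussian noise
(WGN), and neither uses the model of \cite{hua}.

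These routes leave a considerable amount of computation. The FIM requires
matrix derivatives and product identities. In \cite{hua}, the distance law
further requires a cancellation inside a fourfold sum, and the aperture law
requires three integral comparisons. We avoid all of these by taking the
inner product of two echoes \emph{before} differentiating. The result is a
product of two scalars, and the rest is scalar calculus. Our contributions
are the following.
\begin{itemize}
\item First, we derive the multi-target FIM from a single formula. Its
Hadamard products are simply the terms of the product rule. The Gaussian
information formula that we need is also proved.
\item Next, we express the single-target information through the logarithm
of the same kernel. Receiver and transmitter then contribute additively,
with no cross terms to cancel, for any waveform and clutter covariance.
\item Finally, we read both scaling laws from one variance. The argument
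also shows that the CRB decreases strictly as the array grows, and gives a
rate for its decay.
\end{itemize}

The underlying devices are classical. The relation between the FIM and
the curvature of an ambiguity function is standard in radar \cite{vantrees},
and the mixed derivative of a log-overlap is the Fubini--Study metric
\cite{provost}. Our moment calculation uses the idea behind Sheppard's
corrections \cite{sheppard}. What we contribute is their combination into a
short proof of the results of \cite{hua}. Propositions 1--6 below
correspond, in order, to Propositions 1--6 there. The estimators and
simulations of \cite{hua} are not revisited.

{\it Notations:} The superscripts $T$, $*$, and $H$ indicate transposition,
conjugation, and both together. We write $\fR$ and $\fI$ for real and
imaginary parts, $\odot$ for the entrywise product, $|\bm M|$ for the
determinant of a matrix $\bm M$, and $\jj=\sqrt{-1}$. The letters $\ru,\rw$
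range over $\{\rx,\ry,\rz\}$, and $\alpha,\beta$ over $\{0,\rx,\ry,\rz\}$.
For a function $h(\bl,\bl')$ of two positions,
$h_{\alpha\beta}=\partial_\alpha\partial'_\beta h$, where $\partial_\ru$
acts on $\bl$, $\partial'_\rw$ acts on $\bl'$, and the index $0$ means no
differentiation.

\section{System Model}
We adopt the model of \cite{hua}. The transmitter (Tx) has antennas at
$\bl^t_1,\dots,\bl^t_N$, and the receiver (Rx) has antennas at
$\bl^r_1,\dots,\bl^r_M$. Let $\nu=2\pi/\lambda$ for the wavelength
$\lambda$, and let $\varphi(r)=e^{-\jj\nu r}/(2\nu r)$. At a point
$\bl=(\rx,\ry,\rz)$ that is not an antenna position, the steering vectors
$\bm a(\bl)$ and $\bm v(\bl)$ have entries
\begin{equation}
a_m=\varphi(\|\bl^r_m-\bl\|),\qquad v_n=\varphi(\|\bl^t_n-\bl\|).
\end{equation}
Put $\dot{\bm a}_\ru=\partial_\ru\bm a$ and
$\dot{\bm v}_\ru=\partial_\ru\bm v$. Since
$\varphi'/\varphi=-(1/r+\jj\nu)$, we have, with $r_m=\|\bl^r_m-\bl\|$,
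\begin{equation}\label{eq:g}
\partial_\ru a_m=a_m g_{\ru,m},\quad
g_{\ru,m}=(\ru^r_m-\ru)\Big(\frac1{r_m^2}+\frac{\jj\nu}{r_m}\Big).
\end{equation}
The same formula holds for $v_n$ with the Tx positions.

The Tx sends a known waveform $\bm X\in\mathbb C^{N\times L}$, and
$\bm R_X=\bm X\bm X^H/L$. With $K$ targets at $\bl_1,\dots,\bl_K$, having
reflection coefficients $b_k=b_{\mathrm R_k}+\jj b_{\mathrm I_k}$, the Rx
observes
\begin{equation}
\bm Y=\bm\mu+\bm Z,\qquad \bm\mu=\sum_{k=1}^K b_k\bm S(\bl_k),
\end{equation}
where $\bm S(\bl)=\bm a(\bl)\bm v^T(\bl)\bm X$ is the echo of a unit target.
The columns of $\bm Z$ are independent circularly symmetric Gaussian vectors
with distribution $\mathcal{CN}(\bm0,\bm Q)$, and $\bm Q\succ\bm0$ is
unknown. The target parameters are ordered as
\begin{equation}
\bm\theta=[\mathbf x,\mathbf y,\mathbf z,\bm b_{\mathrm R},
\bm b_{\mathrm I}]^T\in\mathbb R^{5K},
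\end{equation}
with $K$ entries in each group. The vector $\tilde{\bm\theta}$ consists of
$\bm\theta$ and the real parameters of $\bm Q$. There are $M^2$ of the
latter in general, and only $\sigma^2$ in the WGN case
$\bm Q=\sigma^2\bm I$.

\section{Near-Field CRB}
Section \ref{sec:multi} introduces the kernel and obtains the FIM for any
number of targets. Section \ref{sec:single} specializes to one target and
derives the scaling laws.

\subsection{General Case: Several Targets in Unknown Clutter}
\label{sec:multi}
For $M\times L$ matrices, define
$\langle\bm U,\bm W\rangle=\tr(\bm U^H\bm Q^{-1}\bm W)$. We begin with the
Slepian--Bangs formula for this model.

\begin{proposition}\label{p1}
With $\partial_i=\partial/\partial\tilde\theta_i$, the FIM of
$\tilde{\bm\theta}$ has entries
\begin{equation}\label{eq:sb}
L\tr\big[\bm Q^{-1}(\partial_i\bm Q)\bm Q^{-1}(\partial_j\bm Q)\big]
+2\fR\langle\partial_i\bm\mu,\partial_j\bm\mu\rangle .
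\end{equation}
\end{proposition}
\begin{proof}See Appendix \ref{a1}.\end{proof}

No parameter enters both $\bm\mu$ and $\bm Q$, so this FIM is block
diagonal. The CRB matrix of $\bm\theta$ is therefore the inverse of the
leading $5K\times5K$ block $\bF$, whether or not $\bm Q$ is known. To
describe $\bF$, we define the kernel $\kappa=pq$, where
\begin{equation}\label{eq:pq}
\begin{aligned}
p(\bl,\bl')&=\bm a^H(\bl)\bm Q^{-1}\bm a(\bl'),\\
q(\bl,\bl')&=L\,\bm v^H(\bl)\bm R_X^*\bm v(\bl').
\end{aligned}
\end{equation}
Let $\bm A_\alpha$ and $\bm V_\alpha$ have $k$-th columns
$\partial_\alpha\bm a(\bl_k)$ and $\partial_\alpha\bm v(\bl_k)$, and set
$\bm B=\operatorname{diag}(b_1,\dots,b_K)$. The matrices
\begin{equation}
\bm P_{\alpha\beta}=\bm A_\alpha^H\bm Q^{-1}\bm A_\beta,\qquad
\bm T_{\alpha\beta}=L\bm V_\alpha^H\bm R_X^*\bm V_\beta
\end{equation}
have $(k,k')$-th entries $p_{\alpha\beta}(\bl_k,\bl_{k'})$ and
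$q_{\alpha\beta}(\bl_k,\bl_{k'})$, respectively. The main result is as
follows.

\begin{proposition}\label{p2}
The $(i,j)$-th entry of $\bF$ is
\begin{equation}\label{eq:master}
2\fR\,\frac{\partial^2}{\partial\theta_i\,\partial\theta'_j}
\sum_{k,k'}b_k^*\,b'_{k'}\,\kappa(\bl_k,\bl'_{k'})
\bigg|_{\bm\theta'=\bm\theta}.
\end{equation}
Explicitly, $\bF$ is the symmetric matrix
\begin{equation}\label{eq:blocks}
2\left[\arraycolsep=2.5pt\begin{array}{ccccc}
\fR\bF_{\rx\rx}&\fR\bF_{\rx\ry}&\fR\bF_{\rx\rz}&\fR\bF_{\rx\rb}&-\fI\bF_{\rx\rb}\\
\cdot&\fR\bF_{\ry\ry}&\fR\bF_{\ry\rz}&\fR\bF_{\ry\rb}&-\fI\bF_{\ry\rb}\\
\cdot&\cdot&\fR\bF_{\rz\rz}&\fR\bF_{\rz\rb}&-\fI\bF_{\rz\rb}\\
\cdot&\cdot&\cdot&\fR\bF_{\rb\rb}&-\fI\bF_{\rb\rb}\\
\cdot&\cdot&\cdot&\cdot&\fR\bF_{\rb\rb}
\end{array}\right],
\end{equation}
whose lower blocks are the transposes of the upper ones, with
\begin{equation}\label{eq:had}
\begin{aligned}
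\bF_{\rb\rb}&=\bm P_{00}\odot\bm T_{00},\\
\bF_{\ru\rb}&=\bm B^*(\bm P_{\ru0}\odot\bm T_{00}
 +\bm P_{00}\odot\bm T_{\ru0}),\\
\bF_{\ru\rw}&=\bm B^*(\bm P_{\ru\rw}\odot\bm T_{00}
 +\bm P_{\ru0}\odot\bm T_{0\rw}\\
&\qquad\quad+\bm P_{0\rw}\odot\bm T_{\ru0}
 +\bm P_{00}\odot\bm T_{\ru\rw})\bm B.
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}See Appendix \ref{a2}.\end{proof}

Because $\bm B$ is diagonal,
$\bm B^*(\bm P\odot\bm T)\bm B=\bm P\odot(\bm B^*\bm T\bm B)$, and likewise
with the right factor omitted. Hence \eqref{eq:had} agrees term by term with
\cite[Prop.~2]{hua}. When $\bF$ is nonsingular, the position CRB of target
$k$ is the sum of the diagonal entries of $\bF^{-1}$ with indices $k$,
$K+k$, and $2K+k$.

\subsection{Special Case: One Target and WGN}\label{sec:single}
Let $K=1$ and $b=b_1$, and evaluate all kernels and their derivatives at
$\bl=\bl'=\bl_1$. Denote the first three diagonal entries of $\bF^{-1}$ by
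$\CRB_\rx$, $\CRB_\ry$, and $\CRB_\rz$, and their sum by $\CRB$. The first
part of the next statement does not require WGN.

\begin{proposition}\label{p3}
Suppose that $b\ne0$ and $q>0$, as is necessary for $\bF$ to be nonsingular.
Then $\bF$ is nonsingular exactly when the $3\times3$ matrix $\bm D$ with
entries
\begin{equation}\label{eq:log}
D_{\ru\rw}=2|b|^2pq\;\fR\big[(\ln p)_{\ru\rw}+(\ln q)_{\ru\rw}\big]
\end{equation}
is nonsingular, and in that case $\bm D^{-1}$ is the position block of
$\bF^{-1}$. Under WGN,
\begin{equation}\label{eq:cof}
\CRB_\rx=\frac{\sigma^2\big(\tilde D_{\ry\ry}\tilde D_{\rz\rz}
-\tilde D_{\ry\rz}^2\big)}{2|b|^2L\,|\tilde{\bm D}|},
\end{equation}
and $\CRB_\ry$ and $\CRB_\rz$ follow by cycling the indices. Here,
\begin{align*}
\tilde D_{\ru\rw}&=\fR\Big[\tilde f_{\ru\rw}
 -\frac{c_\ru c_\rw^*}{\|\bm a\|^2\,\bm v^H\bm R_X^*\bm v}\Big],\\
c_\ru&=\dot{\bm a}_\ru^H\bm a\,\bm v^H\bm R_X^*\bm v
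 +\|\bm a\|^2\,\dot{\bm v}_\ru^H\bm R_X^*\bm v,\\
\tilde f_{\ru\rw}&=\dot{\bm a}_\ru^H\dot{\bm a}_\rw\,\bm v^H\bm R_X^*\bm v
 +\dot{\bm a}_\ru^H\bm a\,\bm v^H\bm R_X^*\dot{\bm v}_\rw\\
&\quad+\bm a^H\dot{\bm a}_\rw\,\dot{\bm v}_\ru^H\bm R_X^*\bm v
 +\|\bm a\|^2\,\dot{\bm v}_\ru^H\bm R_X^*\dot{\bm v}_\rw .
\end{align*}
\end{proposition}
\begin{proof}See Appendix \ref{a3}.\end{proof}

For the rest of this section we use the monostatic setup of \cite{hua}. The
noise is WGN, $\bm R_X=\bm I$, $b\neq0$, and the target is at $(0,0,d)$ with
$d>0$. The Tx and Rx share an $n\times n$ uniform planar array (UPA) with
spacing $s$, centered at the origin, where $n\ge3$ is odd. Its antennas are
the points $(\xi,\eta,0)$ with
$\xi,\eta\in\{0,\pm s,\dots,\pm\frac{n-1}2s\}$. Writing
$\rho^2=\xi^2+\eta^2$ and $r^2=d^2+\rho^2$, we obtain from \eqref{eq:g}
\begin{equation}\label{eq:gupa}
(g_\rx,g_\ry,g_\rz)=(\xi,\eta,-d)\Big(\frac1{r^2}+\frac{\jj\nu}r\Big).
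\end{equation}
We regard these as random variables by selecting antenna $m$ with
probability $|a_m|^2/\|\bm a\|^2$. Under this distribution, let
$\Cov(g,h)=\mathbb E\{g^*h\}-\mathbb E\{g\}^*\mathbb E\{h\}$ and
$\Var g=\Cov(g,g)$.

\begin{proposition}\label{p4}
In the UPA setup, $\bF$ is nonsingular and
\begin{align}
\CRB_\ru&=\frac{\sigma^2}{4|b|^2L}\,\frac1{\|\bm a\|^4\Var g_\ru}
\label{eq:var}\\
&=\frac{\sigma^2}{4|b|^2L}\,
\frac1{\|\bm a\|^2\|\dot{\bm a}_\ru\|^2-|\dot{\bm a}_\ru^H\bm a|^2}.
\label{eq:norms}
\end{align}
Moreover, $\CRB_\rx=\CRB_\ry$ and
$\dot{\bm a}_\rx^H\bm a=\dot{\bm a}_\ry^H\bm a=0$. With sums over all $n^2$
antennas,
\begin{equation}\label{eq:sums}
\begin{aligned}
4\nu^2\|\bm a\|^2&=\textstyle\sum r^{-2},\\
4\nu^2\|\dot{\bm a}_\rx\|^2&=\textstyle\sum\xi^2(r^{-6}+\nu^2r^{-4}),\\
4\nu^2\|\dot{\bm a}_\rz\|^2&=\textstyle d^2\sum(r^{-6}+\nu^2r^{-4}),\\
4\nu^2\dot{\bm a}_\rz^H\bm a&=\textstyle d\sum(-r^{-4}+\jj\nu r^{-3}).
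\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}See Appendix \ref{a4}.\end{proof}

The sums in \cite[Prop.~4]{hua} are those of \eqref{eq:sums}, with
symmetric antennas grouped together. The two limits below use only
\eqref{eq:var}. We first let the target recede.

\begin{proposition}\label{p5}
In the UPA setup with $n$ and $s$ fixed,
\begin{align}
\lim_{d\to\infty}\frac{\CRB_\rx}{d^6}
&=\lim_{d\to\infty}\frac{\CRB_\ry}{d^6}
=\frac{48\,\sigma^2\nu^2}{|b|^2L\,n^4(n^2-1)s^2},\label{eq:d6}\\
\lim_{d\to\infty}\frac{\CRB_\rz}{d^8}
&=\frac{1440\,\sigma^2\nu^2}{|b|^2L\,n^4(n^2-1)(n^2-4)s^4}.\label{eq:d8}
\end{align}
\end{proposition}
\begin{proof}See Appendix \ref{a5}.\end{proof}

Formula \eqref{eq:var} explains both exponents. Round-trip path loss
contributes $d^4$. The spread of $g_\rx$ over the array is of order $1/d$,
while that of $g_\rz$ is of order $1/d^2$. These supply the remaining
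factors $d^2$ and $d^4$.

We next let the array grow. Since $\bm R_X=\bm I$ requires $L\ge n^2$, we
state the result for $L\cdot\CRB_\ru$, which does not depend on $L$.

\begin{proposition}\label{p6}
In the UPA setup with $d$ and $s$ fixed, each $L\cdot\CRB_\ru$ decreases
strictly along odd $n\ge3$ and is $O(1/\ln n)$. In particular, $\CRB_\rx$,
$\CRB_\ry$, $\CRB_\rz$, and $\CRB$ tend to zero as $n\to\infty$.
\end{proposition}
\begin{proof}See Appendix \ref{a6}.\end{proof}

\section{Conclusion}
We rederived the near-field CRB analysis of \cite{hua} from the correlation
of two echoes. Mixed derivatives of this kernel give the multi-target FIM,
and mixed derivatives of its logarithm give the single-target information.
For the monostatic UPA, the latter is a weighted covariance, from which the
exact distance laws and the large-array limit follow in a few lines.

\appendix

\subsection{Proof of Proposition \ref{p1}}\label{a1}
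Up to a constant, the log-likelihood is
$-L\ln|\bm Q|-\langle\bm Y-\bm\mu,\bm Y-\bm\mu\rangle$. Let a dot denote
differentiation along a fixed real direction in $\tilde{\bm\theta}$. Put
$\bm U=\bm Q^{-1/2}\dot{\bm\mu}$,
$\bm H=\bm Q^{-1/2}\dot{\bm Q}\bm Q^{-1/2}$, and
$\bm W=\bm Q^{-1/2}\bm Z$, whose entries are independent
$\mathcal{CN}(0,1)$. The score in this direction is
\[
2\fR\tr(\bm U^H\bm W)+\big[\tr(\bm W^H\bm H\bm W)-L\tr\bm H\big].
\]
Both terms have mean zero. They are uncorrelated, since the first is odd in
$\bm W$ and the second is even. As
$\tr(\bm U^H\bm W)\sim\mathcal{CN}(0,\tr\bm U^H\bm U)$, the first has
variance $2\langle\dot{\bm\mu},\dot{\bm\mu}\rangle$. By unitary invariance,
the second is distributed as $\sum_{m,l}h_m(|W_{ml}|^2-1)$, where the $h_m$
are the eigenvalues of $\bm H$. Its variance is therefore $L\tr\bm H^2$. The
sum of the two variances is the quadratic form of the FIM in the chosen
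direction, and polarization gives \eqref{eq:sb}. \qed

\subsection{Proof of Proposition \ref{p2}}\label{a2}
Write $\bm a'=\bm a(\bl')$ and $\bm v'=\bm v(\bl')$. Taking the scalar
$p=\bm a^H\bm Q^{-1}\bm a'$ out of the trace and using
$\bm R_X^T=\bm R_X^*$, we get
\[
\langle\bm S(\bl),\bm S(\bl')\rangle
=p\tr(\bm X^H\bm v^*\bm v'^T\bm X)=pq .
\]
The sum in \eqref{eq:master} is thus
$\langle\bm\mu(\bm\theta),\bm\mu(\bm\theta')\rangle$. Its mixed derivative
at $\bm\theta'=\bm\theta$ is
$\langle\partial_i\bm\mu,\partial_j\bm\mu\rangle$, so \eqref{eq:master}
follows from \eqref{eq:sb}.

If $\theta_i$ belongs to target $k$ and $\theta'_j$ to target $k'$, only the
summand $b_k^*b'_{k'}\,pq$ survives differentiation. For the three kinds of
parameter pair, the product rule gives, at $(\bl_k,\bl_{k'})$,
\begin{align*}
(b_{\mathrm R},b_{\mathrm R}):\ \ &pq,\\
(\ru,b_{\mathrm R}):\ \ &b_k^*(p_{\ru0}q+pq_{\ru0}),\\
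(\ru,\rw):\ \ &b_k^*b_{k'}
(p_{\ru\rw}q+p_{\ru0}q_{0\rw}+p_{0\rw}q_{\ru0}+pq_{\ru\rw}).
\end{align*}
These are the $(k,k')$-th entries of \eqref{eq:had}. Replacing
$b_{\mathrm R}$ by $b_{\mathrm I}$ multiplies the derivative by $\jj$ in the
second argument and by $-\jj$ in the first. Since $\fR(\jj\zeta)=-\fI\zeta$
and $(-\jj)\jj=1$, this gives the last block column of \eqref{eq:blocks}.
\qed

\subsection{Proof of Proposition \ref{p3}}\label{a3}
If $b=0$ or $q=0$, then $\bF$ has a zero diagonal entry and is singular.
Otherwise, the block of $(b_{\mathrm R},b_{\mathrm I})$ in
\eqref{eq:blocks} is $2\kappa\bm I_2$ with $\kappa>0$, and its coupling with
$\ru$ is $2[\fR(b^*\kappa_{\ru0}),-\fI(b^*\kappa_{\ru0})]$. Using
$\kappa_{\rw0}^*=\kappa_{0\rw}$, the Schur complement of this block has
entries
\begin{equation}\label{eq:schur}
2|b|^2\,\fR\Big[\kappa_{\ru\rw}
-\frac{\kappa_{\ru0}\kappa_{0\rw}}{\kappa}\Big]
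=2|b|^2\kappa\,\fR(\ln\kappa)_{\ru\rw}.
\end{equation}
Both $p$ and $q$ are positive at $(\bl_1,\bl_1)$. Their principal logarithms
are therefore smooth nearby, with $\ln\kappa=\ln p+\ln q$. Hence the Schur
complement is $\bm D$, and block inversion proves the first claim.

Under WGN, the product rule gives
$\kappa_{\ru\rw}=L\tilde f_{\ru\rw}/\sigma^2$ and
$\kappa_{\ru0}=Lc_\ru/\sigma^2$, while
$\kappa=L\|\bm a\|^2\bm v^H\bm R_X^*\bm v/\sigma^2$. The left side of
\eqref{eq:schur} then reads $\bm D=2|b|^2L\tilde{\bm D}/\sigma^2$, and
\eqref{eq:cof} is Cramer's rule. \qed

\subsection{Proof of Proposition \ref{p4}}\label{a4}
Here $p$ and $q$ are both constant multiples of $\bm a^H(\bl)\bm a(\bl')$.
By \eqref{eq:g}, each logarithmic term in \eqref{eq:log} equals
\begin{equation}\label{eq:cov}
\frac{\dot{\bm a}_\ru^H\dot{\bm a}_\rw}{\|\bm a\|^2}
-\frac{(\dot{\bm a}_\ru^H\bm a)(\bm a^H\dot{\bm a}_\rw)}{\|\bm a\|^4}
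=\Cov(g_\ru,g_\rw).
\end{equation}
Thus $D_{\ru\rw}=4|b|^2L\sigma^{-2}\|\bm a\|^4\,\fR\Cov(g_\ru,g_\rw)$.

The reflection $\xi\mapsto-\xi$ preserves the weights, negates $g_\rx$, and
fixes $g_\ry$ and $g_\rz$. So $g_\rx$ has mean zero, which says that
$\dot{\bm a}_\rx^H\bm a=0$, and it is uncorrelated with $g_\ry$ and
$g_\rz$. Exchanging $\xi$ and $\eta$ gives the same for $g_\ry$, as well as
$\Var g_\rx=\Var g_\ry$. Hence $\bm D$ is diagonal. Its diagonal is
positive, because no $g_\ru$ in \eqref{eq:gupa} is constant over the array
when $n\ge3$. Inverting $\bm D$ proves \eqref{eq:var}, and \eqref{eq:cov}
turns this into \eqref{eq:norms}. Finally, \eqref{eq:sums} follows by
substituting $|a_m|^2=1/(4\nu^2r_m^2)$ and \eqref{eq:gupa} into
$\partial_\ru a_m=a_mg_{\ru,m}$. \qed

\subsection{Proof of Proposition \ref{p5}}\label{a5}
As $d\to\infty$, we have $r/d\to1$ at each of the finitely many antennas.
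The weights therefore become uniform, and $d^2\|\bm a\|^2\to n^2/(4\nu^2)$.
By \eqref{eq:gupa}, $d\,g_\rx\to\jj\nu\xi$ and
\[
d^2\Big(g_\rz+\frac1d+\jj\nu\Big)
=\frac{d\rho^2}{r^2}+\frac{\jj\nu d^2\rho^2}{r(r+d)}
\ \to\ \frac{\jj\nu}2(\xi^2+\eta^2).
\]
Let $\Var_0$ denote variance under the uniform weights, for which $\xi$ and
$\eta$ are independent and identically distributed. Adding a constant does
not change a variance, so
\begin{equation}\label{eq:limvar}
d^2\Var g_\rx\to\nu^2\Var_0\xi,\quad
d^4\Var g_\rz\to\tfrac12\nu^2\Var_0\xi^2 .
\end{equation}

To find these two numbers, put $t=\xi/s$, and let $U$ be uniform on
$[-\frac12,\frac12]$ and independent of $t$. The variances of $U$ and $U^2$
are $1/12$ and $1/180$. Since $t+U$ is distributed as $nU$, we get
$\Var_0t=(n^2-1)/12$. By independence and symmetry, the three terms of
$(t+U)^2=t^2+2tU+U^2$ are uncorrelated. Hence
\[
\Var_0t^2=\frac{n^4-1}{180}-\frac{n^2-1}{36}
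=\frac{(n^2-1)(n^2-4)}{180}.
\]
Substituting \eqref{eq:limvar} into \eqref{eq:var}, the two limits are
\[
\frac{4\sigma^2\nu^2}{|b|^2Ln^4s^2\Var_0t}
\quad\text{and}\quad
\frac{8\sigma^2\nu^2}{|b|^2Ln^4s^4\Var_0t^2},
\]
which are \eqref{eq:d6} and \eqref{eq:d8}. \qed

\subsection{Proof of Proposition \ref{p6}}\label{a6}
A variance is the smallest mean squared distance to a constant. So
\eqref{eq:var} reads $L\cdot\CRB_\ru=\sigma^2/(4|b|^2\|\bm a\|^2J_\ru(n))$,
where
\[
J_\ru(n)=\min_{c\in\mathbb C}\sum_m|a_m|^2\,|g_{\ru,m}-c|^2 .
\]
Passing from $n$ to $n+2$ adds nonnegative terms to this sum and leaves the
old terms unchanged. Thus $J_\ru$ is nondecreasing, and
$J_\ru(n)\ge J_\ru(3)>0$ by Proposition \ref{p4}. Since $\|\bm a\|^2$
increases strictly, $L\cdot\CRB_\ru$ decreases strictly.

The square ring $\max(|\xi|,|\eta|)=ks$ contains $8k$ antennas, each with
$r^2\le k^2(d^2+2s^2)$. Therefore
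\[
\|\bm a\|^2\ge\frac{2}{\nu^2(d^2+2s^2)}\sum_{k=1}^{(n-1)/2}\frac1k
\ge\frac{2\ln\frac{n+1}2}{\nu^2(d^2+2s^2)},
\]
which gives $L\cdot\CRB_\ru=O(1/\ln n)$. \qed

\begin{thebibliography}{99}
\bibitem{huang} Y.-D. Huang and M. Barkat, ``Near-field multiple source
localization by passive sensor array,'' \emph{IEEE Trans. Antennas
Propag.}, vol.~39, no.~7, pp.~968--975, 1991.
\bibitem{kham} L. Khamidullina, I. Podkurkov, and M. Haardt, ``Conditional
and unconditional Cram\'er-Rao bounds for near-field localization in
bistatic MIMO radar systems,'' \emph{IEEE Trans. Signal Process.}, vol.~69,
pp.~3220--3234, 2021.
\bibitem{wang} H. Wang, Z. Xiao, and Y. Zeng, ``Cram\'er-Rao bounds for
near-field sensing with extremely large-scale MIMO,'' arXiv:2303.05736,
2023.
\bibitem{hua} H. Hua, J. Xu, and Y. C. Eldar, ``Near-field 3D localization
via MIMO radar: Cram\'er-Rao bound analysis and estimator design,''
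arXiv:2308.16130, 2023.
\bibitem{stoica} P. Stoica and R. Moses, \emph{Spectral Analysis of
Signals}. Prentice Hall, 2005.
\bibitem{li} J. Li, L. Xu, P. Stoica, K. W. Forsythe, and D. W. Bliss,
``Range compression and waveform optimization for MIMO radar: A
Cram\'er-Rao bound based study,'' \emph{IEEE Trans. Signal Process.},
vol.~56, no.~1, pp.~218--232, 2008.
\bibitem{wei} T. Wei, K. V. Mishra, B. Shankar M. R., and B. Ottersten,
``Fundamental limits for near-field sensing---Part I: Narrow-band
systems,'' arXiv:2512.24958.
\bibitem{liu} X. Liu and N. D. Sidiropoulos, ``Cram\'er-Rao lower bounds
for low-rank decomposition of multidimensional arrays,'' \emph{IEEE Trans.
Signal Process.}, vol.~49, no.~9, pp.~2074--2086, 2001.
\bibitem{thiran} G. Thiran \emph{et al.}, ``Performance bounds for
near-field multi-antenna range estimation of extended targets,''
arXiv:2404.06949, 2024.
\bibitem{iaco} G. Iacovelli, C. K. Sheemar, and S. Chatzinotas,
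``Wavenumber-domain virtual arrays for holographic near-field
localization,'' arXiv:2608.09910, 2026.
\bibitem{soltani} M. Soltani and M. F. Flanagan, ``Array rotation in
near-field ISAC: Communication, detection, and estimation under
low-complexity transmit architectures,'' arXiv:2610.31136, 2026.
\bibitem{vantrees} H. L. Van Trees, \emph{Detection, Estimation, and
Modulation Theory, Part III}. Wiley, 1971, ch.~10.
\bibitem{provost} J. P. Provost and G. Vall\'ee, ``Riemannian structure on
manifolds of quantum states,'' \emph{Commun. Math. Phys.}, vol.~76,
pp.~289--301, 1980.
\bibitem{sheppard} W. F. Sheppard, ``On the calculation of the most
probable values of frequency-constants, for data arranged according to
equidistant divisions of a scale,'' \emph{Proc. London Math. Soc.},
vol.~29, pp.~353--380, 1898.
\end{thebibliography}
\end{document}
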